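\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand\R{\mathbb{R}}

\title{On the Calder\'on-Vaillancourt theorem in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Amour, Jager and Nourrigat on the
$L^2$ boundedness of Weyl operators in an abstract Wiener space. It rests on a
remark about functions of one real variable: the remainder in Taylor's formula,
averaged against a Gaussian, has a kernel which is a positive mixture of
modulations of the same Gaussian. The Cauchy-Schwarz inequality then gives an
estimate which is uniform in the dimension, and dominated convergence carries it
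to the Wiener space. The constant $81\pi$ of the original statement becomes
$5/4$, and the stochastic extension of the symbol is needed for one measure
instead of two.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{s1}

Let $h>0$ and let $F$ be a bounded Borel function on $\R^{2n}$. The Weyl
operator with symbol $F$ is described by its quadratic form on the Schwartz
space ${\cal S}(\R^n)$,
\begin{equation}\label{QLeb}
Q_h^{Leb}(F)(f,g)=(2\pi h)^{-n}\int_{\R^{2n}}F(Z)\,H_h^{Leb}(f,g,Z)\,dZ ,
\end{equation}
in which the Wigner function
\begin{equation}\label{HLeb}
H_h^{Leb}(f,g,Z)=\int_{\R^n}e^{-\frac ih t\cdot\zeta}
f\Big(z+\frac t2\Big)\overline{g\Big(z-\frac t2\Big)}\,dt,
\qquad Z=(z,\zeta),
\end{equation}
belongs to ${\cal S}(\R^{2n})$. By the theorem of Calder\'on and Vaillancourt
\cite{C-V}, this form is bounded in $L^2(\R^n)$ when enough derivatives of $F$
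are bounded.

\bigskip

Operators of this kind in infinitely many variables were studied by Kr\'ee and
R\c aczka \cite{K-R} and by B.~Lascar \cite{LA}. Amour, Jager and Nourrigat
obtained a Calder\'on-Vaillancourt bound which is uniform in $n$
\cite{AJN1}, and then a theorem in abstract Wiener spaces
(\cite{AJN2}, Theorem 1.4). Their estimate is in turn used to prove the bounds
of \cite{ALN} for other classes of symbols. Our purpose is to give a direct
proof of the theorem of \cite{AJN2}. No result of these articles is used. We
begin with the definitions needed for the statement, all of which are those of
\cite{AJN2}.

\bigskip

Let $(i,H,B)$ be an abstract Wiener space (see \cite{K}), with the usual
identifications $B'\subset H'=H\subset B$. The norm of $H$ is written $|\cdot|$,
and ${\cal F}(B')$ is the set of finite dimensional subspaces of $B'$. If
$E\in{\cal F}(B')$ has the basis $(w_k)$, orthonormal in $H$, we set
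$P_E(x)=\sum_k w_k(x)w_k$ for $x\in B$. For $s>0$, the Wiener measure
$\mu_{B,s}$ is the Borel probability measure on $B$ whose image under each $P_E$
is
\begin{equation}\label{image}
(2\pi s)^{-\dim(E)/2}\,e^{-|x|^2/(2s)}\,dx .
\end{equation}
On $B^2$ we use the measure $\mu_{B^2,s}=\mu_{B,s}\otimes\mu_{B,s}$, and $P_E$
acts on both components.

\bigskip

For a function $\varphi$ on $E$, put
$\gamma_E\varphi(x)=(\pi h)^{-\dim(E)/4}e^{-|x|^2/(2h)}\varphi(x)$. Let
${\cal D}_E$ consist of the functions $\varphi\circ P_E$ with
$\gamma_E\varphi\in{\cal S}(E)$. The Gaussian Wigner function of two elements
$f=\varphi\circ P_E$ and $g=\psi\circ P_E$ of ${\cal D}_E$ is
\begin{equation}\label{HGauss}
H_h^{Gauss}(f,g)(Z)=2^{-\dim(E)}\,e^{|P_EZ|^2/h}\,
H_h^{Leb}(\gamma_E\varphi,\gamma_E\psi,P_EZ),\qquad Z\in B^2 .
\end{equation}
If $E$ is enlarged to an orthogonal sum $E\oplus S$, then $\gamma_E\varphi$ and
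$\gamma_E\psi$ are tensored with the Gaussian $\gamma_S1$, whose Wigner function
is $2^{\dim(S)}e^{-|Z|^2/h}$. Hence ${\cal D}_E$ increases with $E$, and
(\ref{HGauss}) is independent of $E$. The union ${\cal D}$ of the ${\cal D}_E$ is
a dense subspace of $L^2(B,\mu_{B,h/2})$, since $B'$ generates the Borel
$\sigma$-algebra of $B$. By (\ref{image}), the function (\ref{HGauss}) is in
$L^1(B^2,\mu_{B^2,h/2})$.

\begin{defi}\label{d1}
The Weyl form of a function $\widetilde F\in L^\infty(B^2,\mu_{B^2,h/2})$ is
$$
Q_h^{Weyl}(\widetilde F)(f,g)=\int_{B^2}\widetilde F(Z)\,H_h^{Gauss}(f,g)(Z)\,
d\mu_{B^2,h/2}(Z),\qquad f,g\in{\cal D}.
$$
\end{defi}

With $f$ and $g$ as in (\ref{HGauss}), and for any bounded Borel function $A$ on
$E^2$, formula (\ref{image}) gives
\begin{equation}\label{cyl}
Q_h^{Weyl}(A\circ P_E)(f,g)=Q_h^{Leb}(A)(\gamma_E\varphi,\gamma_E\psi),
\qquad
\|f\|_{L^2(B,\mu_{B,h/2})}=\|\gamma_E\varphi\|_{L^2(E)} .
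\end{equation}

\begin{defi}\label{d2}
Fix a Hilbert basis $(e_j)_{j\in\Gamma}$ of $H$ contained in $B'$, with $\Gamma$
countable, and write $u_j=(e_j,0)$, $v_j=(0,e_j)$. Let $M\geq0$ and let
$\varepsilon=(\varepsilon_j)_{j\in\Gamma}$, with $\varepsilon_j\geq0$. A function
$F:H^2\to\mathbb C$ is in $S_2(M,\varepsilon)$ if, for all finitely supported
$\alpha,\beta\in\{0,1,2\}^\Gamma$, the derivative below exists, is continuous,
and obeys
\begin{equation}\label{class}
\Big\|\Big[\prod_{j\in\Gamma}\partial_{u_j}^{\alpha_j}\partial_{v_j}^{\beta_j}
\Big]F\Big\|_\infty\leq M\prod_{j\in\Gamma}\varepsilon_j^{\alpha_j+\beta_j}.
\end{equation}
\end{defi}

Choose finite sets $\Lambda_N$ increasing to $\Gamma$, and let $E_N$ be the span
of the $e_j$, $j\in\Lambda_N$. A stochastic extension of $F$ for the measure
$\mu_{B^2,h/2}$, in the sense of Gross, is a function $\widetilde F$ on $B^2$
which is the limit in probability of the cylindrical approximations of $F$, along
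every increasing sequence of finite dimensional subspaces with dense union. We
only use this definition for the sequence $(E_N)$, where it reads
\begin{equation}\label{stoch}
F\circ P_{E_N}\longrightarrow\widetilde F\quad\hbox{in probability for }
\mu_{B^2,h/2}.
\end{equation}

\begin{theo}\label{main}
Let $h>0$ and let $F\in S_2(M,\varepsilon)$, with
$\sum_j\varepsilon_j^2<\infty$. Suppose that $F$ has a stochastic extension
$\widetilde F$ for $\mu_{B^2,h/2}$. Then there is a unique bounded operator
$Op_h^{Weyl}(F)$ in $L^2(B,\mu_{B,h/2})$ satisfying
\begin{equation}\label{repr}
\langle Op_h^{Weyl}(F)f,g\rangle=Q_h^{Weyl}(\widetilde F)(f,g),
\qquad f,g\in{\cal D},
\end{equation}
and
\begin{equation}\label{bound}
\|Op_h^{Weyl}(F)\|\leq M\prod_{j\in\Gamma}\Big(1+\frac h2\,\varepsilon_j^2\Big)^2 .
\end{equation}
\end{theo}

This contains Theorem 1.4 of \cite{AJN2}. There, $\widetilde F$ is assumed to be
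a stochastic extension for $\mu_{B^2,h}$ as well, and the norm is bounded, for
$0<h\leq1$, by $M\prod_j(1+81\pi hS_\varepsilon\varepsilon_j^2)$, where
$S_\varepsilon=\sup_j\max(1,\varepsilon_j^2)$. For these values of $h$,
$$
\Big(1+\frac h2\,\varepsilon_j^2\Big)^2
=1+h\varepsilon_j^2\Big(1+\frac h4\,\varepsilon_j^2\Big)
\leq1+\frac54\,hS_\varepsilon\varepsilon_j^2 .
$$
By uniqueness, our operator is the one constructed in \cite{AJN2}.

\bigskip

Let us indicate what is borrowed. The idea of splitting the identity, variable
by variable, into a heat operator and a remainder comes from \cite{AJN1,AJN2}.
Writing a symbol as a convolution of its derivatives with symbols of trace class
operators is the method of Cordes \cite{C} and Kato \cite{KA}. Derezi\'nski and
Karczmarczyk \cite{D-K} drew explicit constants from it, by means of the trace
norms of operators with Gaussian symbols. Lemma \ref{l2} below is classical. It
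expresses the fact that a modulated Gaussian is, up to a constant, the Wigner
function of two coherent states (see \cite{U,F}), and it underlies the
time-frequency proof of the $L^2$ boundedness for Sj\"ostrand's class
(\cite{SJ}; \cite{GR}, Chapter 14).

\bigskip

The simplification comes from the second identity of Lemma \ref{l1}, which we
have not seen used in this context. In \cite{AJN1,AJN2}, the remainders lead to
hybrid Weyl and anti-Wick operators, which are estimated through integrations by
parts and Schur's lemma. In \cite{AJN2} these operators are built on the Wiener
space with the Segal-Bargmann transformation and partial heat semigroups. They
are shown to form a Cauchy sequence, and a separate argument identifies the limit.
Here the remainders are controlled by the same Cauchy-Schwarz inequality as the
main term, and the only limit taken is that of a sequence of scalar integrals.

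\bigskip

Section \ref{s2} reduces Theorem \ref{main} to an inequality in $\R^n$. This
inequality is proved in Section \ref{s3}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Plan of the proof of Theorem \ref{main}}\label{s2}

\begin{prop}\label{p}
Let $A$ be a function on $\R^{2n}$ whose derivatives $\partial^\beta A$,
$\beta\in\{0,1,2\}^{2n}$, are continuous and bounded. For all $h>0$ and all
$f,g\in{\cal S}(\R^n)$,
\begin{equation}\label{fin}
|Q_h^{Leb}(A)(f,g)|\leq\|f\|_{L^2}\|g\|_{L^2}
\sum_{\alpha\in\{0,1\}^{2n}}\Big(\frac h2\Big)^{|\alpha|}
\|\partial^{2\alpha}A\|_\infty .
\end{equation}
\end{prop}

\noindent{\it Proof of Theorem \ref{main}, given Proposition \ref{p}.}
Denote by $C$ the right hand side of (\ref{bound}). It is finite because
$\varepsilon$ is square summable. Let $f,g\in{\cal D}$. For a given $N$, choose
$E\in{\cal F}(B')$ such that $E_N\subset E$ and $f,g\in{\cal D}_E$, and complete
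$(e_j)_{j\in\Lambda_N}$ to an orthonormal basis of $E$. Then
$F\circ P_{E_N}=A\circ P_E$, where $A$ is the function on $E^2$ which equals $F$
on $E_N^2$ and does not depend on the added coordinates. By (\ref{class}), the
sum in (\ref{fin}) for this function is at most
$M\prod_{j\in\Lambda_N}(1+h\varepsilon_j^2/2)^2\leq C$. In view of (\ref{cyl}),
\begin{equation}\label{unif}
|Q_h^{Weyl}(F\circ P_{E_N})(f,g)|\leq C\,\|f\|\,\|g\| ,
\end{equation}
the norms being those of $L^2(B,\mu_{B,h/2})$.

By (\ref{stoch}), a subsequence of $F\circ P_{E_N}$ tends to $\widetilde F$
almost everywhere. These functions are bounded by $M$, so that
$|\widetilde F|\leq M$ almost everywhere. Since $H_h^{Gauss}(f,g)$ is integrable
and independent of $N$, dominated convergence in (\ref{unif}) yields
$$
|Q_h^{Weyl}(\widetilde F)(f,g)|\leq C\,\|f\|\,\|g\| .
$$
As ${\cal D}$ is dense, the Riesz representation theorem provides a unique
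bounded operator satisfying (\ref{repr}), and its norm is at most $C$.
\hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition \ref{p}}\label{s3}

We need two lemmas. The first one concerns the following functions on $\R$:
$$
G_0(x)=\pi^{-1/2}e^{-x^2},\qquad
G_1(x)=\int_{|x|}^\infty(t-|x|)\,G_0(t)\,dt .
$$
Both are positive and integrable, with $\int G_0=1$ and
$\int G_1=\int_0^\infty t^2G_0(t)\,dt$.

\begin{lemm}\label{l1}
If $u\in C^2(\R)$ and if $u$ and $u''$ are bounded, then
\begin{equation}\label{taylor}
u=G_0*u-G_1*u'' .
\end{equation}
Moreover, for $k=0,1$, there is a positive measure $\nu_k$ on $\R$, of total mass
$2^{-k}$, such that
\begin{equation}\label{mix}
G_k(x)=\int_\R G_0(x)\,e^{2i\tau x}\,d\nu_k(\tau).
\end{equation}
\end{lemm}

\noindent{\it Proof.} For $t>0$, Taylor's formula gives
$$
u(y+t)+u(y-t)-2u(y)=\int_{-t}^t(t-|x|)\,u''(y-x)\,dx .
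$$
Multiplying by $G_0(t)$ and integrating over $t>0$, we get $G_0*u-u=G_1*u''$,
which is (\ref{taylor}).

For $\nu_0$ we take the Dirac mass at the origin. Next, the substitution
$t=|x|+s$ shows that
$$
G_1(x)=G_0(x)\int_0^\infty se^{-s^2}\,e^{-2s|x|}\,ds,
\qquad\hbox{and}\qquad
e^{-2s|x|}=\int_\R e^{2i\tau x}\,\frac{s\,d\tau}{\pi(s^2+\tau^2)} .
$$
Thus (\ref{mix}) holds if $\nu_1$ is the mixture of these Cauchy probability
measures with the weight $se^{-s^2}ds$. Its mass is
$\int_0^\infty se^{-s^2}ds=1/2$. \hfill$\square$

\bigskip

The second lemma concerns the modulated Gaussians
$$
K_T(Z)=\pi^{-n}e^{-|Z|^2+2iT\cdot Z},\qquad T,Z\in\R^{2n}.
$$
For $T=0$ it is the usual bound for anti-Wick operators.

\begin{lemm}\label{l2}
For every bounded Borel function $\Phi$ on $\R^{2n}$, every $T\in\R^{2n}$ and all
$f,g\in{\cal S}(\R^n)$,
$$
|Q_1^{Leb}(K_T*\Phi)(f,g)|\leq\|\Phi\|_\infty\|f\|_{L^2}\|g\|_{L^2}.
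$$
\end{lemm}

\noindent{\it Proof.} Set
$$
Vf(x,\xi)=(2\pi)^{-n/2}\pi^{-n/4}\int_{\R^n}f(p)\,
e^{-\frac12|p-x|^2-ip\cdot\xi}\,dp .
$$
Plancherel's theorem in $\xi$, followed by integration in $x$, shows that
$\|Vf\|_{L^2(\R^{2n})}=\|f\|_{L^2}$.

Let $T=(a,b)$ and $X=(x,\xi)$. We insert the symbol $K_T(\cdot-X)$ in
(\ref{QLeb}), (\ref{HLeb}) and compute the Gaussian integral in $\zeta$. We find
that $Q_1^{Leb}(K_T(\cdot-X))(f,g)$ is equal to
$$
(2\pi)^{-n}\pi^{-n/2}\int_{\R^{2n}}
e^{-|z-x|^2-|\frac t2-b|^2}\,e^{i(2a\cdot(z-x)-t\cdot\xi)}\,
f\Big(z+\frac t2\Big)\overline{g\Big(z-\frac t2\Big)}\,dz\,dt .
$$
In the variables $p=z+t/2$ and $q=z-t/2$, we have $dz\,dt=dp\,dq$ and
\begin{align*}
|z-x|^2+|\tfrac t2-b|^2&=\tfrac12|p-x-b|^2+\tfrac12|q-x+b|^2,\\
2a\cdot(z-x)-t\cdot\xi&=-2a\cdot x-p\cdot(\xi-a)+q\cdot(\xi+a).
\end{align*}
The integral therefore splits into a product:
$$
Q_1^{Leb}(K_T(\cdot-X))(f,g)
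=e^{-2ia\cdot x}\;Vf(x+b,\xi-a)\;\overline{Vg(x-b,\xi+a)} .
$$
Multiply by $\Phi(X)$ and integrate in $X$. By Fubini's theorem, the left hand
side becomes $Q_1^{Leb}(K_T*\Phi)(f,g)$. By the Cauchy-Schwarz inequality, the
modulus of the right hand side is then at most
$\|\Phi\|_\infty\|Vf\|_{L^2}\|Vg\|_{L^2}$. \hfill$\square$

\bigskip

\noindent{\it End of the proof of Proposition \ref{p}.} With the unitary dilation
$f_h(x)=h^{n/4}f(\sqrt h\,x)$, one has
$Q_h^{Leb}(A)(f,g)=Q_1^{Leb}(A(\sqrt h\,\cdot))(f_h,g_h)$. So we may assume that
$h=1$.

For $\alpha\in\{0,1\}^{2n}$, let
$G_\alpha=G_{\alpha_1}\otimes\dots\otimes G_{\alpha_{2n}}$ and
$\nu_\alpha=\nu_{\alpha_1}\otimes\dots\otimes\nu_{\alpha_{2n}}$. Applying
(\ref{taylor}) and (\ref{mix}) in each of the $2n$ variables in turn, we obtain
$$
A=\sum_{\alpha\in\{0,1\}^{2n}}(-1)^{|\alpha|}\,G_\alpha*\partial^{2\alpha}A,
\qquad
G_\alpha=\int_{\R^{2n}}K_T\,d\nu_\alpha(T).
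$$
The measures $\nu_\alpha$ are finite, and both $|K_T|=K_0$ and the Wigner
function are integrable. Hence Fubini's theorem gives
$$
Q_1^{Leb}(A)(f,g)=\sum_{\alpha\in\{0,1\}^{2n}}(-1)^{|\alpha|}
\int_{\R^{2n}}Q_1^{Leb}(K_T*\partial^{2\alpha}A)(f,g)\,d\nu_\alpha(T).
$$
By Lemma \ref{l2}, the integrand is bounded by
$\|\partial^{2\alpha}A\|_\infty\|f\|_{L^2}\|g\|_{L^2}$. Since $\nu_\alpha$ has mass
$2^{-|\alpha|}$, this proves (\ref{fin}), and with it Theorem \ref{main}.
\hfill$\square$

\end{document}
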